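\documentclass{article}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Im{{\rm Im}\,}
\def\tr{{\rm tr}\,}
\begin{document}

\title{Bubble Wall Friction Beyond the Leading Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I compute the friction which Landau damped gauge fields exert on a slow
electroweak bubble wall, at next to leading logarithmic order. The
logarithm is cut off at the symmetric phase edge of the wall, where
kinetic theory fails. I solve the nonlocal Langevin dynamics there
exactly, for both polarizations and including Goldstone mixing. For a wall
of thickness $L$ the result is
$\eta=(3m_D^2T/8\pi L)\,[\ln(m_WL)+C]$. The constant $C$ is given by an
explicit integral, and I prove that $-1.03<C<-0.94$. The coefficient of the
logarithm is twice the one in current use, and I locate the source of the
difference.
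\end{abstract}

\section{Applicability of the overdamped description}

The baryon asymmetry which an electroweak bubble leaves behind depends on
the speed of its wall. For a slow wall driven by a pressure $P$, the speed
is fixed by the friction coefficient $\eta=\lim_{v\to0}P/v$. Moore and
Turok argued that $\eta$ is dominated by classical infrared bosons, and
measured it on the lattice from the diffusion of the
wall.\cite{MooreTurok} The value quoted in Ref.~\cite{Moore97} is
$\eta=(0.020\pm0.003)g^6T^4$ at $x\equiv\lambda/g^2\simeq0.04$. It comes
with the warning that the lattice has the wrong hard thermal loops, and that
with the right ones $\eta$ may scale as $g^4T^4$.

Moore later confirmed this scaling analytically.\cite{Moore00} For a wall in
which the $W$ mass is $m(z)=\frac12m_W[1+\tanh(z/L)]$, he found
\be
\eta=\frac{3m_D^2T}{16\pi L}\left[\ln(m_WL)+O(1)\right]
\qquad\mbox{(Ref.~\cite{Moore00})},
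\label{old}
\ee
and estimated that the unknown constant leaves an error of at least a factor
of 2. As far as I know this is still the best result for the infrared
contribution. Studies of extended Higgs sectors use the same kinetic
equation,\cite{Megevand,Kozaczuk} and the infrared end of the friction
integral is cut off by hand.\cite{Megevand,DeCurtis} Eriksson and Laine have
treated the damping of a nearly homogeneous Higgs field with hard thermal
loop resummation,\cite{Eriksson} but a homogeneous calculation does not
contain the scale $L$ which cuts off the logarithm.

I will show that
\be
\eta=\frac{3m_D^2T}{8\pi L}\left[\ln(m_WL)+C\right],
\qquad -1.03<C<-0.94,
\label{main}
\ee
up to corrections which vanish in the parametric limit described below. More
generally, take any wall whose profile varies on the scale $1/\mu$, with
$m\propto e^{\mu z}[1+O(m/m_W)]$ on the symmetric side. Then
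\be
\eta=\eta_0\int_{m(z)>m_*}dz\left(\frac{m'}{m}\right)^2,\qquad
\eta_0\equiv\frac{3m_D^2T}{16\pi},\qquad
m_*=\mu\,e^{1/3-c},
\label{general}
\ee
where $c$ is a pure number, given by Eqs.~(\ref{Psi}) and (\ref{cdef}), and
$0.998<c<1.086$.

First I should say what is being assumed. As in Ref.~\cite{Moore00}, I
neglect hypercharge and keep only the friction which is enhanced by the Debye
mass $m_D$. I set $\hbar=1$ and take
\be
g^2T\ln(1/g)\ll\mu\ll m_W\ll m_D .
\label{regime}
\ee
With the one loop potential of the minimal model,
$\mu=2/L=g^2T/(8\pi\sqrt{2x})$ and $m_WL=\sqrt{2/x}$, so this is the range
$g\ll x\ll1/\ln^2(1/g)$.

The last inequality in Eq.~(\ref{regime}) makes the transverse gauge fields
overdamped. In Coulomb gauge they obey\cite{ASY,HuetSon}
\be
\sigma(q)\,\partial_tA=-\frac{\delta H}{\delta A}+\mbox{noise},\qquad
\sigma(q)=\frac{\gamma}{q},\qquad \gamma\equiv\frac{\pi m_D^2}{4},
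\label{langevin}
\ee
with Gaussian noise of strength $2T\sigma$. The first inequality says that
modes with $q\sim\mu$ are collisionless and weakly coupled. Modes with
$q\ll\mu$ will turn out to contribute little. So at leading order $H$ is
quadratic, and for each of the three colors
\be
H=\frac12\int d^3x\left[(\nabla\times A)^2+m^2(z)(A-\nabla\chi)^2\right].
\label{H}
\ee
Here $\chi$ is the Goldstone angle. The Cartesian Goldstone field is
proportional to $m\chi$ and has mass squared $m''/m\to\mu^2$, so nothing
singular happens as $m\to0$. It responds on a time $1/q$, while $A$ takes a
time $\gamma/q^3$. It therefore sits at the minimum of $H$ for the
instantaneous $A$.

Equations (\ref{langevin}) and (\ref{H}) are the usual leading order
description, and my control over what they omit is the usual power counting.
Within them I will make only one further expansion, in $\mu/m_W$.

\section{Bubble wall friction}

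Write the momentum as $(p,0,k)$ with $k=-i\partial_z$, so that
$q^2=p^2+k^2$. For each polarization I choose a variable $a$ whose magnetic
energy is $\frac12\int a^2$. Then
\be
\tau\,\partial_ta=-Ka+\mbox{noise},\qquad K=1+W,\qquad
\tau=\frac{\sigma}{q^2}=\frac{\gamma}{q^3}.
\ee

The polarization along $y$ does not mix with $\chi$, and with $a=qA_y$ we
have
\be
W_1=q^{-1}m^2q^{-1}.
\label{W1}
\ee
For the other polarization take $a=B_y$. At the minimum over $\chi$ the
current $m^2(A-\nabla\chi)$ is divergenceless, so it equals
$\nabla\times(\xi\hat y)$ for some $\xi$. Dividing by $m^2$ and taking the
curl gives $a=D\xi$, where
\[
D=-\nabla\cdot m^{-2}\nabla=m^{-1}\left[q^2+m(1/m)''\right]m^{-1}.
\]
The mass term in $H$ is $\frac12\int m^{-2}(\nabla\xi)^2=\frac12\int
aD^{-1}a$. Hence
\be
W_2=m\left[q^2+m(1/m)''\right]^{-1}m .
\label{W2}
\ee
A potential of this kind is familiar from the scattering of vector bosons
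off a wall.\cite{Farrar} Both $W_1$ and $W_2$ reduce to $m^2/q^2$ when
gradients are neglected.

The force on the wall is ${\cal F}=\frac12\int aK'a$ up to a sign, where
$K'=[\partial_z,K]$. The fluctuation dissipation
relation\cite{Khlebnikov,MooreTurok} for a wall of area ${\cal A}$ reads
$\eta=(T{\cal A})^{-1}\int_0^\infty dt\,\langle\delta{\cal F}(t)\,
\delta{\cal F}(0)\rangle$. The field is Gaussian, with power spectrum
$(2T/\omega)\Im G$, where $G=(K-i\omega\tau)^{-1}$ and
$\Im G=(G-G^\dagger)/2i$. Wick's theorem then gives, for three colors,
\be
\eta=\frac{3T}{\pi}\sum_{\rm pol}\int\frac{d^2p}{(2\pi)^2}
\int_0^\infty\frac{d\omega}{\omega^2}\,\tr(K'\,\Im G)^2 .
\label{kubo}
\ee

Suppose first that gradients can be neglected. With $E^2=q^2+m^2$,
\begin{align}
\eta_{\rm loc}&=\frac{6T}{\pi}\int dz\int\frac{d^3q}{(2\pi)^3}
\int_0^\infty d\omega\,\frac{\sigma^2[(m^2)']^2}{(E^4+\omega^2\sigma^2)^2}
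\label{local}\\
&=6\int dz\int\frac{d^3q}{(2\pi)^3}\,\frac{\sigma T[(m^2)']^2}{4E^6}
=\eta_0\int dz\left(\frac{m'}{m}\right)^2 .
\label{local2}
\end{align}
This is twice Eq.~(3.11) of Ref.~\cite{Moore00}, although the Langevin
equation is the same. Where does the difference come from?

The variance of a single mode obeys
\be
\frac{\sigma}{2}\frac{d\langle A^2\rangle}{dt}=T-E^2\langle A^2\rangle .
\label{variance}
\ee
For slowly changing $m$ it lags behind $T/E^2$ by
$\sigma T(\partial_tm^2)/2E^6$. The dissipated power is
$\frac12\partial_tm^2$ times the lag, which reproduces Eq.~(\ref{local2}).
In Ref.~\cite{Moore00} the equation is instead written for the occupation
number $f$, on the grounds that $f\propto A^2$. But the $f$ which enters the
force is $E\langle A^2\rangle$, and $E$ depends on time. The source for
$\delta f$ is therefore $E\,\partial_t(T/E^2)$, which is twice
$\partial_t(T/E)$.

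The same factor carries over to work based on that kinetic
equation.\cite{Megevand,Kozaczuk} It also applies in B\"odeker's
regime,\cite{Bodeker} where $\sigma$ is constant and the first form of
Eq.~(\ref{local2}) gives $(3\sigma T/16\pi)\int dz\,m'^2/m$.

The integral in Eq.~(\ref{local2}) diverges as $z\to-\infty$. To repair it I
sort the friction by frequency, using the momentum scale
$Q=(\gamma\omega)^{1/3}$. At fixed $Q$ and $m\gg Q$, the contribution to
Eq.~(\ref{local}) per unit $\ln m$ falls as $m^{-3}$, because the condensate
expels the field. So for $Q\ll m_W$ only the exponential edge of the wall
matters. For $Q\gg\mu$, on the other hand, the relevant modes have
wavelengths much shorter than $1/\mu$, and Eq.~(\ref{local}) holds. The two
ranges overlap, and I split the $Q$ integral at a point $\Lambda$ with
$\mu\ll\Lambda\ll m_W$.

For the part with $Q>\Lambda$, regard the integrand of Eq.~(\ref{local}) at
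fixed $z$ as a probability distribution. The variables $y=\omega\sigma/E^2$
and $y'=q^2/m^2$ are independent, with weights $dy/(1+y^2)^2$ and
$dy'/(1+y')^3$, and $(Q/m)^3=y\sqrt{y'}\,(1+y')$. The averages are
\[
\langle\ln y\rangle=-1,\qquad\langle\ln y'\rangle=-1,\qquad
\langle\ln(1+y')\rangle=\tfrac12 ,
\]
so $\langle\ln(Q/m)\rangle=-1/3$. The probability that $Q>\Lambda$ rises from
0 to 1 around $m\sim\Lambda$, where the measure is just $\mu\,d\ln m$. It can
therefore be replaced by a step at $\ln m=\ln\Lambda+1/3$, giving
\be
\eta_{Q>\Lambda}=\eta_0\int_{m>\Lambda e^{1/3}}dz
\left(\frac{m'}{m}\right)^2 .
\label{outer}
\ee
The errors in this split, relative to $\eta_0\mu$, are $O(\mu^2/\Lambda^2)$
and $O(\Lambda/m_W)$. Both vanish as $m_W/\mu\to\infty$, for instance with
$\Lambda^3=\mu^2m_W$.

\section{Exact solution at the edge of the wall}

For $Q<\Lambda$ I use units $\mu=1$ and choose the origin so that $m=e^z$.
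The damping is nonlocal and gradients cannot be neglected. What saves us is
that multiplication by $e^z$ shifts the momentum,
\be
e^z\,h(k)=h(k+i)\,e^z ,
\label{shift}
\ee
so that the field equation becomes a first order difference equation. The
idea of exploiting an exponential profile in this way goes back to Liberman,
Meierovich and Pitaevskii, in their work on the anomalous skin
effect.\cite{LMP}

By Eq.~(\ref{shift}), both polarizations have the form
\[
W=B^\dagger B,\qquad B=e^z\ell(k)^{-1},\qquad
\ell_1=q,\qquad \ell_2=\left[(k-i)^2+p^2+1\right]^{1/2}.
\]
Also $K'=2W$. Therefore
\be
\tr(K'\,\Im G)^2=4\,\tr(\Im N)^2,\qquad
N\equiv BGB^\dagger=e^z\left[d(k)+e^{2z}\right]^{-1}e^z ,
\label{N}
\ee
where
\be
d=|\ell|^2(1-i\omega\tau)=|d|\,e^{-i\theta},\qquad
\theta=\arctan\omega\tau=\arctan\frac{Q^3}{q^3}.
\ee
The two polarizations have different $|d|$ but the same phase $\theta$.

Fix $p>0$, and define for $|\Im k|<1$
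\be
\ln U(k)=\frac{1}{4i}\int dk'\left[\tanh\frac{\pi(k-k')}{2}
+\tanh\frac{\pi k'}{2}\right]\ln d(k') .
\ee
As $k$ approaches the two edges of the strip, the pole of the first $\tanh$
reaches the contour from opposite sides. The Plemelj formula gives
\be
U(k+i)=d(k)\,U(k-i).
\label{diff}
\ee
For real $k$, the part $\ln|d|$ contributes only a phase to $U$, and
\be
|U|=e^{-\Theta/2},\qquad \frac{d\Theta}{dk}=\rho_0*\theta,\qquad
\rho_0(k)=\frac{\pi}{4\cosh^2(\pi k/2)} .
\ee
Since $\theta$ is smooth and integrable, $U$ and $U^{-1}$ are bounded on the
real axis. In the strip $U$ grows at most as a power, and on its edges
$|U(k\pm i)|$ is $|d|^{\pm1/2}$ times a bounded function.

I claim that
\be
N=U(k)\,n(z)\,U(k)^{-1},\qquad n(z)=\frac{1}{1+e^{-2z}} .
\label{solution}
\ee
To check this, take a smooth, rapidly decreasing source $j$ and set
\[
\Phi=U(k-i)\,\frac{1}{2\cosh z}\,U(k)^{-1}j .
\]
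The factor $1/\cosh z$ makes the function on which $U(k-i)$ acts analytic in
the strip, so Eq.~(\ref{shift}) may be used. Together with Eq.~(\ref{diff})
it gives
\[
e^z\Phi=UnU^{-1}j,\qquad d\,\Phi=e^z\,U(1-n)U^{-1}j .
\]
Hence $(d+e^{2z})\Phi=e^zj$. The bounds on $U$ show that $|d|^{1/2}\Phi$ and
$e^z\Phi$ are square integrable. Because ${\rm Re}\,d>0$, a solution with
these properties is unique. This proves Eq.~(\ref{solution}).

Away from the diagonal, the momentum space kernel of $n$ is
$-i/[4\sinh\frac{\pi}{2}(k-k')]$. The phase of $U$ is a unitary
transformation and drops out of the trace. After removing it, the kernel of
$\Im N$ is $i$ times that of $n$, multiplied by
$\sinh\frac12[\Theta(k)-\Theta(k')]$. With $\Delta=k-k'$ we find
\be
\tr(K'\,\Im G)^2=\frac14\int dk\int d\Delta\,
\frac{\sinh^2\left[\frac12\Delta\,(\rho_\Delta*\theta)(k)\right]}
{\sinh^2(\pi\Delta/2)} .
\label{master}
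\ee
Here $\rho_\Delta$ is $\rho_0$ convolved with the uniform distribution of
width $|\Delta|$. It is a probability density, with
\be
\rho_\Delta(k)=\frac{\tanh\frac{\pi}{2}(k+\frac{\Delta}{2})
-\tanh\frac{\pi}{2}(k-\frac{\Delta}{2})}{2\Delta},\qquad
\hat\rho_\Delta(s)=\frac{2\sin(s\Delta/2)}{\Delta\sinh s}.
\label{rho}
\ee

Equation (\ref{master}) is exact. It does not involve $|d|$, so the two
polarizations give equal friction in spite of the Goldstone mixing. The
derivation also did not use the form of $\sigma(q)$, so long as $\theta$ is
smooth and integrable.

Substituting in Eq.~(\ref{kubo}),
\be
\eta_{Q<\Lambda}=\eta_0\mu\int_0^{\Lambda/\mu}\frac{dQ}{Q}\,\Psi,\qquad
\Psi=\frac{3}{2\pi Q^3}\int d^3q\int d\Delta\,
\frac{\sinh^2\left[\frac12\Delta\,\rho_\Delta*\theta\right]}
{\sinh^2(\pi\Delta/2)} ,
\label{Psi}
\ee
where the convolution acts on $k$ only. At large $Q$ the smoothing by
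$\rho_\Delta$ has no effect, and we can use
\be
\frac{\pi}{2}\int d\Delta\,
\frac{\sinh^2(\Delta\theta/2)}{\sinh^2(\pi\Delta/2)}
=1-\theta\cot\theta\equiv F(\theta).
\label{F}
\ee
Then $\Psi\to(4/\pi)\int_0^{\pi/2}d\theta\,F/\sin^2\theta=1$, which agrees
with Eq.~(\ref{local2}). The next section shows that $1-\Psi=O(Q^{-2})$ at
large $Q$ and that $\Psi=O(Q)$ at small $Q$. The latter is the reason that
the softest modes are unimportant. The number
\be
c\equiv\int_0^1\frac{dQ}{Q}\,\Psi+\int_1^\infty\frac{dQ}{Q}\,(\Psi-1)
\label{cdef}
\ee
is therefore finite, and $\eta_{Q<\Lambda}=\eta_0\mu[\ln(\Lambda/\mu)+c]$.

Adding Eq.~(\ref{outer}), the scale $\Lambda$ cancels and we obtain
Eq.~(\ref{general}). For the $\tanh$ wall, $m'/m=\mu(1-m/m_W)$, so the
integral is $\mu[\ln(m_W/m_*)-1]$ up to a power correction. This gives
Eq.~(\ref{main}), with
\be
C=c-\frac43-\ln2 .
\label{C}
\ee

\section{Size of the constant}

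I have not found a closed form for $c$. However, $\Psi$ is a sum of positive
terms, of which the first carries 92\% of the weight and can be integrated
exactly. The rest can be bounded on both sides.

Set $t=1/Q$ and $\vartheta(q)=\arctan q^{-3}$, and write
$F=\sum_{j\ge1}\beta_j\theta^{2j}$. Let ${\rm E}_j$ be the average over
$\Delta$ with weight $\Delta^{2j}/\sinh^2(\pi\Delta/2)$, and let
$\rho_{\Delta,t}(k)=\rho_\Delta(k/t)/t$. Expanding Eq.~(\ref{Psi}) and
rescaling $q$ by $Q$,
\be
\Psi=\sum_{j\ge1}w_jR_j(t),\qquad
R_j={\rm E}_j\frac{\int d^3q\,(\rho_{\Delta,t}*\vartheta)^{2j}}
{\int d^3q\,\vartheta^{2j}},\qquad
w_j=\frac{3\beta_j}{\pi^2}\int d^3q\,\vartheta^{2j}.
\ee
The weights sum to one, and $R_j\le R_j(0)=1$ by Jensen's inequality. Since
$\int d^3q\,\vartheta^n=\frac{4\pi}{3}\int_0^{\pi/2}d\theta\,
\theta^n/\sin^2\theta$, we have
\[
w_1=\tfrac43\ln2,\qquad w\equiv\sum_{j\ge2}w_j=1-w_1=0.075804 .
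\]
Define
\[
{\cal L}[h]=\lim_{\epsilon\to0}\left[\int_\epsilon^\infty\frac{dt}{t}\,h(t)
+h(0)\ln\epsilon\right],\qquad \Psi_>=\sum_{j\ge2}w_jR_j .
\]
Then $c=w_1{\cal L}[R_1]+{\cal L}[\Psi_>]$.

\subsection*{The first term}

Let $r$ be conjugate to $q$, and let $\langle\cdot\rangle$ now denote the
expectation in the normalized wave function $\vartheta$. By Parseval's
theorem, $R_1=\langle{\rm E}_1\hat\rho_\Delta(tr_z)^2\rangle$. Continuing
Eq.~(\ref{F}) to imaginary $\theta$ gives
${\rm E}_1\hat\rho_\Delta(s)^2=\frac32(s\coth s)''$. Averaging over the
direction of $r$ turns this into $\frac32(s\coth s)'/s$, at $s=tr$. The
partial fraction expansion of $\coth$ then yields
\be
R_1(t)=\left\langle\sum_{n\ge1}\frac{6}{\pi^2n^2}
\left(1+\frac{t^2r^2}{\pi^2n^2}\right)^{-2}\right\rangle .
\ee
This is $1-O(t^2)$ at small $t$ and $O(1/t)$ at large $t$. Using
${\cal L}[(1+t^2/b^2)^{-2}]=\ln b-\frac12$,
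\be
{\cal L}[R_1]=\ln\pi-\frac12-\frac{\zeta'(2)}{\zeta(2)}-\langle\ln r\rangle .
\ee

To find $\langle\ln r\rangle$ I use the Mellin transform
\[
M(s)=\int_0^\infty dq\,q^{s-1}\vartheta=\frac{\pi}{2s\cos(\pi s/6)} .
\]
Put $s=3u$. Parseval's weight $M(s)M(3-s)$ on the line ${\rm Re}\,u=1/2$
defines
\[
I[h]\equiv\int\frac{du}{2i}\,\frac{h(u)}{u(1-u)\sin\pi u},\qquad I[1]=2\ln2 .
\]
For $h$ regular and of slow growth to the right of this line, residues give
\[
I[h]=h(1)-h'(1)+\sum_{n\ge2}\frac{(-1)^nh(n)}{n(n-1)} .
\]
The unitary Fourier transform in three dimensions sends $q^{-s}$ to
$2^{3/2-s}\,\Gamma(\frac{3-s}{2})\,r^{s-3}/\Gamma(\frac s2)$, and a
logarithm acts as a derivative with respect to $s$. So, with $\psi$ the
digamma function,
\be
\langle\ln q\rangle=\frac{I[-1/u+\frac\pi2\tan\frac{\pi u}{2}]}{3I[1]},\qquad
\langle\ln r\rangle+\langle\ln q\rangle=\ln2+\frac{I[\psi(3u/2)]}{I[1]} .
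\ee
The residue formula gives $I[1/u]=2\ln2+\pi^2/12$. Symmetrizing under
$u\to1-u$,
\[
I[\tan\tfrac{\pi u}{2}]=\int_{-\infty}^\infty
\frac{dy}{(1+y^2)\cosh^2(\pi y/2)}=\frac\pi3 .
\]
For the last integral use $I[y^u]=(1+y)\ln(1+y)-y\ln y$ and
$\psi(b)=-\gamma_E+\int_0^1dy\,(1-y^{b-1})/(1-y)$. These give
\begin{align*}
I[\psi(3u/2)]&=-2\gamma_E\ln2+2\int_0^1ds\,
\frac{2s^2\ln2-(1+s^3)\ln(1+s^3)+3s^3\ln s}{s(1-s^2)}\\
&=(4-2\gamma_E)\ln2-3\ln^22+\frac{2\pi}{\sqrt3}-\frac{19\pi^2}{36}.
\end{align*}
After partial fractions, the only integral here which takes any work is
\[
\int_0^1ds\,\frac{\ln2-\ln(1+s^3)}{1-s}
={\rm Li}_2(\tfrac12)+2\,{\rm Re}\,{\rm Li}_2(e^{i\pi/3})
=\frac{5\pi^2}{36}-\frac{\ln^22}{2}.
\]
Collecting terms,
\[
\langle\ln r\rangle=\frac73-\gamma_E-\frac{\ln2}{2}
+\frac{1}{\ln2}\left(\frac{\pi}{\sqrt3}-\frac{5\pi^2}{18}\right)=0.07107 .
\]
With $\zeta'(2)/\zeta(2)=-0.56996$, this gives ${\cal L}[R_1]=1.14362$ and
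\be
w_1{\cal L}[R_1]=1.05693 .
\label{first}
\ee

\subsection*{A lower bound on the rest}

The main input is the inequality $\nabla^2\ln\vartheta\ge-7$. To prove it,
write $S=\sin\vartheta$ and $y=\cos\vartheta$, so that $q^3=y/S$. Direct
differentiation gives
\[
-\nabla^2\ln\vartheta=(yS^2)^{1/3}\left[6(2-3y^2)\frac{S}{\vartheta}
+9y\frac{S^2}{\vartheta^2}\right].
\]
The prefactor is at most $(2/3\sqrt3)^{1/3}<0.7275$, and
$S/\vartheta\le(2+y)/3$ by the Cusa--Huygens inequality. If $3y^2\le2$, the
bracket is at most $8+8y-8y^2-5y^3$, whose maximum on $[0,1]$ is below
$9.612$. Otherwise it is at most 9. In both cases the product is below 7.

So $\ln\vartheta+\frac76q^2$ is subharmonic. The mean of
$\ln\vartheta(q+b)-\ln\vartheta(q)$ over the directions of a vector $b$ is
then at least $-\frac76b^2$.

Now write the power $(\rho_{\Delta,t}*\vartheta)^{2j}$ as the average of
$\prod_i\vartheta(q+tX_i\hat z)$, where $X_1,\dots,X_{2j}$ are drawn
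independently from $\rho_\Delta$. Shift $q$ to remove their mean $\bar X$,
and apply Jensen's inequality with the weight $\vartheta^{2j}d^3q$. This
weight is isotropic, so we may average over the direction of each shift,
which gives
\[
\frac{\int d^3q\prod_i\vartheta(q+tX_i\hat z)}{\int d^3q\,\vartheta^{2j}}
\ge\exp\Big[-\frac76t^2\sum_i(X_i-\bar X)^2\Big].
\]
Applying Jensen's inequality again, to the averages over $X_i$, $\Delta$ and
$j$,
\be
\Psi_>\ge w\,e^{-\alpha t^2},\qquad
\alpha=\frac{7}{6w}\sum_{j\ge2}w_j(2j-1)\,
{\rm E}_j\left(\frac13+\frac{\Delta^2}{12}\right),
\ee
because $\frac13+\frac{\Delta^2}{12}$ is the variance of $\rho_\Delta$.

The sum can be done exactly. From Eq.~(\ref{F}),
$\sum_{j\ge1}\beta_j\theta^{2j}\,{\rm E}_j\Delta^2=F''-\frac23$, and the
factor $2j-1$ is produced by $\theta\partial_\theta-1$. Integrating by parts,
with the help of $F''=2F/\sin^2\theta$,
\[
\int_0^{\pi/2}\!d\theta\,\frac{\theta F'-F}{\sin^2\theta}
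=\frac{\pi(4\ln2-1)}{6},\qquad
\int_0^{\pi/2}\!d\theta\,\frac{\theta F'''-F''+\frac23}{\sin^2\theta}
=\frac{\pi(8\ln2+1)}{15}.
\]
The sum over all $j\ge1$ is $4/\pi$ times the combination of these with
coefficients $\frac13$ and $\frac1{12}$, which is $(16\ln2-3)/15$. The $j=1$
term is $\frac{8}{15}\ln2$. Hence $\alpha=7(8\ln2-3)/(90w)<2.612$, and
\be
{\cal L}[\Psi_>]\ge-\frac w2\,(\gamma_E+\ln\alpha)>-0.0583 .
\label{lower}
\ee

\subsection*{An upper bound on the rest}

Here I use two sharp inequalities. The first is Young's inequality on the
line with its best constant,\cite{Beckner}
\[
\|\rho*h\|_4^4\le\tfrac{16}{27}\,\|\rho\|_{4/3}^4\,\|h\|_2^4 .
\]
The second is the Hardy--Littlewood--Sobolev inequality in three dimensions
with its best constant,\cite{Lieb}
\[
\int d^3q\,d^3q'\,\frac{h(q)h(q')}{2\pi|q-q'|^2}
\le\left(\frac\pi2\right)^{1/3}\|h\|_{3/2}^2 .
\]
For radial $h$, the left side of the second equals $\int d^2p\,(\int
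dk\,h)^2$, as one sees by averaging over the direction of the $z$ axis.

For a probability density, H\"older's inequality gives
$\|\rho\|_{4/3}^4\le\|\rho\|_2^2$. Also $\vartheta\le\pi/2$. So for $j\ge2$,
\be
\int d^3q\,(\rho_{\Delta,t}*\vartheta)^{2j}
\le\left(\frac\pi2\right)^{2j-4}\frac{16}{27}\,
\frac{\|\rho_\Delta\|_2^2}{t}\,J,\qquad
J\equiv\int d^2p\left(\int dk\,\vartheta^2\right)^2 .
\ee
Since $\int d^3q\,\vartheta^3=\pi^3\ln2-\frac72\pi\zeta(3)=8.2746$, the
second inequality gives
\[
J\le(\pi/2)^{1/3}\left(\int d^3q\,\vartheta^3\right)^{4/3}<19.46 .
\]

From Eq.~(\ref{rho}), $\|\rho_\Delta\|_2^2=\frac\pi2(y\coth y-1)/y^2$ with
$y=\pi\Delta/2$. This decreases with $|\Delta|$, while raising $j$ moves the
weight to larger $|\Delta|$. Therefore
${\rm E}_j\|\rho_\Delta\|_2^2\le{\rm E}_2\|\rho_\Delta\|_2^2=5/(4\pi)$.
Finally, $\sum_{j\ge2}\beta_j(\pi/2)^{2j}=1-\pi^2/12$. Putting these
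together,
\[
\Psi_>\le\frac{3}{\pi^2}\cdot\frac{16}{27}\cdot\frac{5}{4\pi}
\left(\frac2\pi\right)^4\left(1-\frac{\pi^2}{12}\right)\frac Jt
<\frac{0.0407}{t}.
\]
We also have $\Psi_>\le w$. Using the smaller of the two bounds at each $t$,
\be
{\cal L}[\Psi_>]\le w\left(1+\ln\frac{0.0407}{w}\right)<0.0287 .
\label{upper}
\ee

The pointwise bounds on $\Psi_>$, together with the formula for $R_1$,
establish the behavior of $\Psi$ which was used in Eq.~(\ref{cdef}). Adding
Eqs.~(\ref{first}), (\ref{lower}) and (\ref{upper}) gives
\be
0.998<c<1.086 ,
\ee
and by Eq.~(\ref{C}), $-1.03<C<-0.94$.

\section{Range of linear response}

The coefficient $\eta$ refers to the limit $v\to0$, and it is worth asking
how small $v$ must be. For a mode with $\mu\ll q\ll m_W$ this can be answered
in closed form. As the edge of the wall passes, $y=m^2/q^2$ grows as
$e^{2\mu vt}$. With $X=q^2\langle A^2\rangle/T$ and $b=q^3/(\gamma\mu v)$,
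Eq.~(\ref{variance}) becomes $y\,dX/dy=b[1-(1+y)X]$. The solution which
starts in equilibrium is
\[
X=b\int_0^1du\,u^{b-1}e^{-by(1-u)} .
\]
Its integral over $0<y<Y$ tends to $\ln(bY)-\psi(b)$ at large $Y$. The work
dissipated in the mode is therefore
\be
\frac T2\int_0^\infty dy\left(X-\frac{1}{1+y}\right)
=\frac T2\left[\ln b-\psi(b)\right].
\ee
At large $b$ this is $T/4b$, the value implied by Eq.~(\ref{local2}). Because
$1/2b<\ln b-\psi(b)<1/b$, at any speed it lies between one and two times the
linear response value. The softest modes which matter for $\eta$ have
$q\sim\mu$, so linear response requires $v\ll\mu^2/m_D^2$. I have not
determined the total pressure at larger speeds.

\section{Conclusions--What is left?}

The infrared gauge field friction is now known through the constant under the
logarithm. The effective cutoff in Eq.~(\ref{general}) satisfies
$0.94<m_*L<1.03$, with $L=2/\mu$. So cutting off the local formula at
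$m=1/L$, which had been an order of magnitude guess, is correct to about 6\%
in the cutoff. The local formula itself must be doubled. For the minimal
model,
\be
\eta=\frac{3}{8\sqrt2}\,\frac{m_D^2}{g^2T^2}\,\frac{\alpha_w^2T^4}{\sqrt x}
\left[\frac12\ln\frac2x+C\right].
\ee

Three things remain to be done. The first is a numerical evaluation of
Eq.~(\ref{cdef}), which would replace my bounds by a precise value.

The second is to include hypercharge, which mixes the neutral component with
the photon and so changes one of the three contributions.

The third and hardest concerns the corrections of relative order $\mu/m_W$
and $g^2T\ln(1/g)/\mu$. At $x=0.04$ we have $\mu\simeq0.14\,g^2T$, so the
hierarchy in Eq.~(\ref{regime}) is not satisfied there, and Eq.~(\ref{main})
can only be a guide. Equation (\ref{master}) already allows for a
conductivity which includes collisions. The self interactions of the gauge
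fields, however, need a lattice calculation with the correct hard thermal
loops. Equation (\ref{main}) is the limit which such a calculation should
approach as the transition is made stronger within the range
(\ref{regime}).

\end{document}
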